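\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\usepackage[all]{xy}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\mfY}{\mathfrak{Y}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\RigH}{\mathbf{RigH}}
\newcommand{\RigSH}{\mathbf{RigSH}}
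\newcommand{\RigDA}{\mathbf{RigDA}}
\newcommand{\RigDM}{\mathbf{RigDM}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title{Rigid analytic motives over close valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-archimedean field of residue characteristic $p$, and let $K^\circ/\varpi$ be a truncation of its valuation ring other than the residue field. We attach a motivic category to this ring, and prove that it embeds in the rigid analytic motivic homotopy category of $K$. Each compact object lies in the image once $\varpi$ is small enough. Hence two fields with a common truncation share a part of their motives, compatibly with the Monsky--Washnitzer functors. This removes the perfectoid hypothesis from a theorem of Vezzani. The result holds unstably, in the Nisnevich topology, and with no prime inverted.
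\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways to compare a $p$-adic field with a field of characteristic $p$. Both start from an isomorphism of truncated valuation rings $K_1^\circ/\varpi_1\cong K_2^\circ/\varpi_2$. If the fields are perfectoid, one is in the setting of the \emph{tilting equivalence} \cite{scholze}, and their absolute Galois groups agree. If they are discretely valued, one calls them \emph{close}, and by the work of Krasner and Deligne \cite{deligne} their Galois groups agree modulo a ramification subgroup.

The first comparison has a motivic form. Let $k$ be the residue field of $K$, and let $\xi$ be the Monsky--Washnitzer functor of \cite{ayoub}. It takes the special fiber of a smooth formal scheme to its generic fiber.

\begin{thm*}[Vezzani, {\cite{vezz-fw} and \cite[Theorem 3.2]{vezz}}]
For a perfectoid field $K$ there is an equivalence $\RigDM^{\eff}(K,\Q)\cong\RigDM^{\eff}(K^\flat,\Q)$, and it commutes with the two functors $\xi$ defined on $\mathbf{DM}^{\eff}(k,\Q)$.
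\end{thm*}

The equivalence has since been extended to $\Z[1/p]$-coefficients \cite{bv} and to perfectoid bases \cite{lbv}, and it is built into Scholze's Berkovich motives \cite{berk}. The commutativity has been extended to log schemes over $k$ \cite{bkv}. These results need a perfectoid base and a topology at least as fine as the \'etale one. For discretely valued fields, the comparisons we know of concern motives of good reduction, see \cite[Section 5]{vezz} and \cite{bgv}.

Here we treat arbitrary fields and arbitrary ramification. Let $\HH(k)$ be the unstable Nisnevich motivic category of Morel and Voevodsky, and let $\RigH(K)$ be its rigid analytic analogue. We write $\RigH(K)_\varpi$ for the subcategory generated under colimits by the \emph{tubes}
\[
\{x\in\B^n : |f_1(x)|,\dots,|f_r(x)|\le|\varpi|\},\qquad f_j\in K^\circ[x_1,\dots,x_n],
\]
and we say that its objects have \emph{level} $\varpi$. Our main result is the following (see Theorems \ref{main} and \ref{perf}, and Corollaries \ref{exhaust} and \ref{triangle}).

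\begin{thm*}
Let $K$ be a complete non-archimedean field of residue characteristic $p>0$, and let $\varpi$ be a pseudo-uniformizer such that $A=K^\circ/\varpi$ is not a field. Then $\RigH(K)_\varpi$ is canonically equivalent to a category $\RigH(A)$ defined in terms of the ring $A$ alone. In particular, an isomorphism $K_1^\circ/\varpi_1\cong K_2^\circ/\varpi_2$ of such rings induces a monoidal equivalence $\mfG$ and a commutative diagram
\[
\xymatrix{
&\HH(k)\ar[dl]_{\xi}\ar[dr]^{\xi}\\
\RigH(K_1)_{\varpi_1}\ar[rr]^{\sim}_{\mfG}&&\RigH(K_2)_{\varpi_2}.
}
\]
Every compact object of $\RigH(K)$ has level $\varpi$ for $\varpi$ small enough. If $K$ is perfectoid, then $\RigH(K)_\varpi=\RigH(K)$ for every $\varpi$.
\end{thm*}

The same holds for motivic spectra with any coefficients, and for rational \'etale motives (Corollary \ref{stable}). For a perfectoid field and its tilt, $\mfG$ lifts Vezzani's equivalence, and we recover his commutative triangle (Proposition \ref{compare}). Here are some consequences for other fields.
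\begin{enumerate}
\item The functor $\mfG$ has a geometric description beyond good reduction. Take a complete intersection model of a smooth variety, reduce it modulo an element smaller than the square of its Jacobian bound, and choose any flat lift to the other valuation ring. The two generic fibers then correspond (Corollary \ref{krasner}).
\item Any finite diagram of compact motives over $\F_q(\!(t)\!)$ can be moved to a \emph{finite} extension of $\Q_p$ without changing the mapping spaces (Remark \ref{dR}).
\item Over a discretely valued field, the level of a finite extension is measured by its ramification in the sense of Abbes and Saito \cite{as} (Proposition \ref{ram}). So the levels extend the ramification filtration to all motives, and they cannot be dropped from the statement.
\end{enumerate}

Besides \cite{vezz}, the closest earlier work is Hattori's \cite{hattori}. Tubes were introduced in ramification theory in \cite{as}, and Hattori used perfectoid spaces to match their geometric connected components over two close discretely valued fields with $pA=0$. Our theorem matches their motivic homotopy types and all maps between them.

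The main difficulty is to compute maps out of a tube without a resolution of its formal models. We pass from $K^\circ/\varpi$ to $K^\circ$ through square-zero extensions. At each step, the ways to lift a point with values in a truncated valuation ring form a convex set, which is invisible to homotopy invariant sheaves. That these sets are non-empty follows from a bound on cotangent complexes, which we prove by adapting the method of Gabber and Ramero \cite[Chapter 6]{gr}.

We use the non-logarithmic numbering throughout. For Galois groups, Deligne gains one unit by remembering a logarithmic structure on $A$. We do not prove the motivic analogue of that refinement. Without such extra structure, the condition that $A$ is not a field is necessary (Remark \ref{sharp}).

In Section \ref{secdef} we define $\RigH(A)$ and the functor given by tubes. Section \ref{seccot} contains the commutative algebra, and Section \ref{secmain} proves the main theorem. Sections \ref{secperf} and \ref{secdel} deal with perfectoid and discretely valued fields respectively.

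\section{Motives of schemes over $K^\circ/\varpi$}\label{secdef}

The following notation is in force in the whole paper.

\begin{assu}\label{assu}
The field $K$ is complete for a non-trivial valuation of rank one. Its valuation ring $K^\circ$ has maximal ideal $\mfm$ and residue field $k$ of characteristic $p>0$. We fix a non-zero $\varpi\in\mfm^2$ and put $A=K^\circ/\varpi$. We also choose $\pi\in\mfm$ with $\pi^2\mid\varpi$ and $\pi\mid p$.
\end{assu}

We work with $\infty$-categories, and (pre)sheaves take values in spaces unless we say otherwise. Formal schemes are quasi-compact and topologically of finite presentation over $K^\circ$.

The Nisnevich topology on quasi-compact, quasi-separated smooth rigid varieties is generated by the generic fibers of Nisnevich covers of formal models \cite[Section 1.4]{agv}. The category $\RigH(K)$ consists of the $\B^1$-invariant Nisnevich sheaves, and these varieties are compact generators of it. Equivalences of Nisnevich sheaves can be tested on stalks, because the special fibers of the models of a variety are noetherian of bounded dimension (see \cite[Section 3]{cm} and \cite[Section 2.4]{agv}).

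\begin{dfn}
Let $\Aff_A$ be the category of affine $A$-schemes of finite presentation.
\begin{itemize}
\item A \emph{chain ring} is a non-zero ring whose ideals are totally ordered. A \emph{test algebra} is a henselian chain ring which is a flat $A$-algebra.
\item A map $Y\to Z$ in $\Aff_A$ is \emph{linear} if $Y$ is cut out in some $\A^s_Z$ by equations of degree at most one. It is a \emph{linear cover} if moreover $Y(C)\to Z(C)$ is surjective for every test algebra $C$.
\item The category $\RigH(A)$ consists of the Nisnevich sheaves on $\Aff_A$ that send linear covers to equivalences.
\end{itemize}
We let $\tau$ be the topology generated by Nisnevich covers and linear covers. Presheaves on $\Aff_A$ are extended to all $A$-algebras by filtered colimits.
\end{dfn}

An $A$-algebra $C$ is flat if and only if $\Ann_C(\alpha)=\beta C$ whenever $\alpha\beta=\varpi$ in $K^\circ$. Test algebras are faithfully flat over $A$, and they are stable under ultraproducts.

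\begin{exm}\label{covers}
The following maps are linear covers.
\begin{enumerate}
\item The projections $\A^1_Z\to Z$.
\item The map $\{sa=xb,\ (1-s)b=ya\}\to\Spec A[a,b]$. It is surjective on the points of a local ring exactly when this is a chain ring.
\item The maps $\{b=\beta u\}\to\Spec A[b]/(\alpha b)$ for $\alpha\beta=\varpi$. They are all surjective on $C$-points exactly when $C$ is flat.
\end{enumerate}
\end{exm}

Consider a site with an interval $I$, such as $\A^1$ or $\B^1$. We call a map $U\to V$ of sheaves of sets \emph{convex} if it is an epimorphism and the two projections $U\times_VU\to U$ are $I$-homotopic over $V$. Our homotopies will be line segments.

\begin{lemma}\label{convex}
If $U\to V$ becomes convex after base change along an epimorphism $W\to V$, then it is an $I$-equivalence.
\end{lemma}

\begin{proof}
Replacing $W$ by $U\times_VW$, we may assume that the base change has a section. Let $W_\bullet$ be the \v{C}ech nerve of $W\to V$. Each map $U\times_VW_n\to W_n$ is convex and has a section, so it is an $I$-homotopy equivalence. The colimit of these maps is $U\to V$.
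\end{proof}

\begin{prop}\label{points}
The points of the topology $\tau$ are the test algebras, and they detect isomorphisms of sheaves of sets. The category $\RigH(A)$ consists of the $\A^1$-invariant $\tau$-sheaves, and it is closed under filtered colimits of presheaves.
\end{prop}

\begin{proof}
As $\Aff_A$ has finite limits, the points are the $A$-algebras over which all covers split. Nisnevich covers split exactly over henselian local rings, so Example \ref{covers} identifies the points. There are enough of them by Deligne's theorem \cite[Expos\'e VI, 9.0]{sga4}.

Descent can be checked on any generating class of covers which is stable under base change \cite[Appendix C]{hoyois}. An object of $\RigH(A)$ is constant on the \v{C}ech nerve of a linear cover, hence it is a $\tau$-sheaf. Conversely, linear covers are convex, so Lemma \ref{convex} applies to them. Finally, Nisnevich descent amounts to excision for affine Nisnevich squares \cite{ahw}, which is preserved by filtered colimits.
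\end{proof}

In particular, an object $F$ of $\RigH(A)$ can be evaluated on any $\tau$-sheaf $U$, for instance on a non-affine scheme, by setting $F(U)=\Map(U,F)$.

We now relate $A$ to $K$. For a presheaf $F$ on $\Aff_A$, let $\rho F$ be the Nisnevich sheaf associated with the presheaf $\Spa R\mapsto F(R^\circ/\varpi)$ on smooth affinoids. If $Z=\Spec A[x]/(f)$ with $f\in K^\circ[x_1,\dots,x_n]^r$, its \emph{tube} is the affinoid subdomain $T=\{|f|\le|\varpi|\}$ of $\B^n$.

\begin{prop}\label{xi}
The functor $\rho$ induces a functor $\xi_\varpi\colon\RigH(A)\to\RigH(K)$ which preserves colimits and finite products, and sends $Z$ to its tube.
\end{prop}

\begin{proof}
Let $x$ be a Nisnevich point, with affinoid neighbourhoods $\Spa R_i$. The stalk of $\rho F$ at $x$ is $F(C_x)$, where $C_x=\varinjlim R_i^\circ/\varpi$. This algebra is flat. It is henselian local, because Nisnevich covers of a model modulo $\varpi$ lift to the model. It is a chain ring, as one sees from the rational covers attached to the triples $(a,b,\varpi)$. So $C_x$ is a test algebra, and $\rho$ is the inverse image functor of a morphism of topoi.

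The map $T\to\rho Z$ is surjective. Two sections with the same image are congruent modulo $\varpi$, so the segment joining them stays in their fiber. By Lemma \ref{convex} this map is a $\B^1$-equivalence. In particular $\rho\A^1$ is contractible, and the claims follow.
\end{proof}

As in the introduction, $\RigH(K)_\varpi$ is the subcategory generated by the tubes under colimits. Multiplying the equations by a constant shows that it grows as $|\varpi|$ decreases.

\begin{dfn}
Let $\delta\in K^\circ$ be non-zero. A formal scheme is \emph{$\delta$-smooth} if it is covered by open charts $\Spf K^\circ\langle x\rangle/(f_1,\dots,f_r)$ whose Jacobian matrix satisfies $df\cdot Q\equiv\delta\cdot\mathrm{id}_r$ modulo $(f)$, for some matrix $Q$ over $K^\circ\langle x\rangle$.
\end{dfn}

Smooth formal schemes are $1$-smooth. The next statement is a form of Newton's lemma.

\begin{prop}\label{newton}
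If $\mfX$ is $\delta$-smooth and $|\varpi|<|\delta|^2$, the natural map $\mfX_\eta\to\xi_\varpi(\mfX/\varpi)$ is an equivalence in $\RigH(K)$.
\end{prop}

\begin{proof}
A principal open subset of a chart is again a chart, since adding an equation $gy=1$ gives a block triangular Jacobian matrix. By Zariski descent we may assume that $\mfX$ is a chart. We show that $\mfX_\eta$ is a deformation retract of $T=\{|f|\le|\varpi|\}$.

On $T$ we have $df\cdot Q\equiv\delta$ modulo $\varpi$. After changing $Q$ by an invertible power-bounded matrix, we may assume that $df\cdot Q=\delta$ on $T$. Then
\[
f\bigl(x+(\varpi/\delta)Qw\bigr)=f(x)+\varpi w+(\varpi/\delta)^2h(w),
\]
where $h$ has power-bounded coefficients and no terms of degree less than two. The equation $w+(\varpi/\delta^2)h(w)=-tf(x)/\varpi$ has a unique power-bounded solution on $T\times\B^1$, by the contraction principle. It vanishes where $t=0$ and where $f=0$. The map $H(x,t)=x+(\varpi/\delta)Qw$ satisfies $f(H)=(1-t)f(x)$, so it is the required homotopy.
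\end{proof}

\begin{cor}\label{exhaust}
Every compact object of $\RigH(K)$ has level $\varpi$ for $\varpi$ small enough.
\end{cor}

\begin{proof}
Such an object is a retract of a finite colimit of affinoids $\Spa K\langle x\rangle/(f)$ on which $df$ has a right inverse. Clearing denominators gives each of them a $\delta$-smooth model for some $\delta$.
\end{proof}

\begin{rmk}\label{MW}
The localization theorem gives $\HH(A)\cong\HH(k)$, see \cite[Section 3, Theorem 2.21]{mv} and \cite[Appendix C]{hoyois}. The inclusion of smooth affine schemes in $\Aff_A$ therefore induces a functor
\[
\xi\colon\HH(k)\cong\HH(A)\to\RigH(A)\xrightarrow{\xi_\varpi}\RigH(K).
\]
By Proposition \ref{newton} it sends the special fiber of a smooth formal scheme $\mfX$ to $\mfX_\eta$, functorially in $\mfX$. Hence it induces the Monsky--Washnitzer functor of \cite{ayoub,vezz} on motives.
\end{rmk}

\section{The cotangent complex of chain rings}\label{seccot}

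For an $A$-algebra $C$ we write $\bar C=C/\pi$. Tensor products with cotangent complexes are derived. We say that a complex $L$ has \emph{amplitude $\le n$} if $H_i(L\otimes M)=0$ for all $i>n$ and all modules $M$. This section proves the following bound.

\begin{prop}\label{cot}
For every map $B\to C$ of test algebras, $L_{\bar C/\bar B}$ has amplitude $\le1$. If $K$ is perfectoid, then $L_{\bar C/\bar A}$ has amplitude $\le0$.
\end{prop}

For extensions of valuation rings, such bounds are due to Gabber and Ramero. We do not know in advance that $B\to C$ lifts to valuation rings, so a separate argument is needed. We use two of their results.
\begin{enumerate}[(GR1)]
\item For a valuation ring $V$ over $\F_p$, the complex $L_{V/\F_p}$ is a flat module in degree zero \cite[Theorem 6.5.8(ii) and Corollary 6.5.21]{gr}.
\item A flat map of $\F_p$-algebras with invertible relative Frobenius has zero cotangent complex \cite[Lemma 6.5.13]{gr}.
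\end{enumerate}

\begin{lemma}\label{chain}
Let $C$ be a chain ring.
\begin{enumerate}
\item If $ab\ne0$ divides $ac$, or if $b^n\neq0$ divides $c^n$, then $b\mid c$.
\item If $b=aa'\ne0$, the ideals $(a)$ and $(a')$ of $C/b$ are the annihilators of each other, and $L_{(C/a)/(C/b)}$ has amplitude $\le2$.
\item If $B\to C$ is a map of chain rings and $b\in B$ is non-zero in $C$, then $B/b\to C/b$ is flat.
\item Let $b\neq 0$ and let $C/b\to N$ be an injection of $C/b$-modules. For some ultrapower $C^*$ of $C$, the diagonal map $C/b\to C^*/b$ extends linearly to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $b=cm$ for a non-unit $m$. Then $ab$, respectively $b^n$, is a non-unit multiple of itself, hence zero.

(2) The first claim follows from (1). Put $S=\Z[x,y]/(xy)$ and map it to $C/b$ by $(a,a')$. The periodic resolution of $S/x$ gives $S/x\otimes^L_SC/b=C/a$. So our complex is a base change of $L_{(S/x)/S}$, which is the cone of a map $(S/x)[1]\to(S/x)[1]$.

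(3) Finitely generated ideals of $B/b$ are principal, and by (2) their annihilators are compatible with the map.

(4) Write $N$ as a filtered colimit of finitely presented modules $N_i$ under $C/b$. Matrices over a chain ring can be diagonalized, so $N_i$ is a finite sum of cyclic modules. One component of the image of $1$ has zero annihilator. The corresponding summand is then free, and that component is a unit by (2). Hence $C/b\to N_i$ has a retraction. Take the ultraproduct of these retractions along an ultrafilter containing the final segments of the index set.
\end{proof}

We call a chain ring \emph{dense} if its maximal ideal consists of nilpotent elements and is not principal. In such a ring, for any $n$, each non-unit is divisible by the $n$-th power of a non-unit. The first case in the next proof is a truncated form of Kaplansky's argument on pseudo-convergent sequences \cite{kap}.

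\begin{lemma}\label{roots}
Let $R$ be a countable dense chain ring over $\F_p$. There is a faithfully flat map $R\to R_\infty$ to a dense chain ring with surjective Frobenius, such that $L_{R_\infty/R}$ has amplitude $\le1$.
\end{lemma}

\begin{proof}
Fix a non-unit $t$ with $t^p\ne0$, and let $c\in R$ be an element which is not a $p$-th power modulo $t^p$. We construct a chain ring $R'$ in which $c$ is a $p$-th power, as a sequential colimit of algebras of the form $R[y]/(y^p-c')$. Such a ring is countable, faithfully flat and dense, and $L_{R'/R}$ has amplitude $\le1$. After countably many such steps every element is a $p$-th power modulo $t^p$. As $t$ is nilpotent, Frobenius is then surjective.

Let $S$ be the set of those $s$ for which $c$ is a $p$-th power modulo $s^p$. All of them divide $t$. Choose $1=s_0,s_1,\dots$ in $S$, with $s_{j+1}=s_jb_j$, such that each element of $S$ divides some $s_j$. We can find elements $a_j$ and $c_j$ with
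\[
c_0=c,\qquad c_j=a_j^p+b_j^pc_{j+1}.
\]
Indeed, suppose that $c=\alpha^p+s_j^pc_j$ and $c\equiv\alpha'^p$ modulo $s_{j+1}^p$. Lemma \ref{chain}(1) gives first $\alpha'-\alpha=s_ja_j$ for some $a_j$, and then $b_j^p\mid c_j-a_j^p$. In Cases 1 and 3 below we take
\[
R'=\varinjlim R[y_j]/(y_j^p-c_j),\qquad y_j=a_j+b_jy_{j+1}.
\]
For $l\ge j$ we write $y_j=a_{jl}+b_{jl}y_l$, where $b_{jl}=b_j\cdots b_{l-1}$. Note that $b_{jl}^p\ne0$.

\emph{Case 1: no $\alpha\in R$ satisfies $s^p\mid c-\alpha^p$ for all $s\in S$.} We may then choose all $b_j$ to be non-units. It suffices to show that each element of $R'$ is a unit times an element of $R$. Call a polynomial primitive if one of its coefficients is a unit. Start from a primitive polynomial $g_j(y_j)$ of degree less than $p$, and write inductively
\[
g_j(a_j+b_jY)=r_jg_{j+1}(Y)
\]
with $g_{j+1}$ primitive of degree less than $p$. Let $d_j$ be the degree of $g_j$ over the residue field. On the left, the coefficient of $Y^{d_j}$ is a unit times $b_j^{d_j}\neq0$, and the higher ones are non-unit multiples of it. So $d_{j+1}\le d_j$, and in case of equality $r_j$ is a unit times $b_j^{d_j}$. If some $d_j$ is zero, then $g_j(y_j)$ is a unit and we are done.

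Otherwise there is an index $j$ with $d_l=d\ge1$ for all $l\ge j$. Then $b_{jl}^d$ divides $g_j(a_{jl}+b_{jl}Y)$. Let $h$ be the $(d-1)$-th derivative of $g_j$. Differentiating and using Lemma \ref{chain}(1), we get $b_{jl}\mid h(a_{jl})$. Since $d<p$, the polynomial $h$ has degree one over the residue field. By Hensel's lemma it has a root $\alpha\in R$, and $h(x)$ is a unit times $x-\alpha$ for all $x\in R$. Thus $b_{jl}\mid a_{jl}-\alpha$, and so $b_{jl}^p\mid c_j-\alpha^p$ for all $l$. Then $s_l^p$ divides $c-(a_{0j}+s_j\alpha)^p$ for all $l$, against our assumption.

In the remaining cases we subtract a $p$-th power from $c$, and assume that $S=\{s: s^p\mid c\}$.

\emph{Case 2: $c=s^pu$ with $u$ a unit.} The residue class of $u$ is not a $p$-th power. Otherwise $sm\in S$ for some non-unit $m$, which forces $c=0$. Take $R'=R[y]/(y^p-u)$. Primitive polynomials of degree less than $p$ are units of $R'$, so it is a chain ring.

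\emph{Case 3: $c$ is not a unit times a $p$-th power.} We take all $a_j=0$. The $y_j$ are then nilpotent. The proper principal ideals of $R$ form an archimedean, naturally totally ordered semigroup. By the theorem of H\"older and Clifford \cite[Chapter XI]{fuchs}, there is a function $v\colon R\setminus\{0\}\to\mathbb{R}_{\ge0}$, additive on non-zero products, such that $a\mid b$ if and only if $v(a)\le v(b)$. Put $\gamma_j=v(c_j)/p$. Since $R$ is dense and the $s_j$ are cofinal in $S$, the $\gamma_j$ tend to zero.

Let $r\neq0$ in $R$ and $0<i<p$. We have $v(r)\ne i\gamma_j$. Otherwise the Euclidean algorithm applied to $r$ and $c_j$ would give an element of value $\gamma_j$, and $c$ would be a unit times a $p$-th power. If $v(r)<i\gamma_j$, then $r\mid b_{jl}^i$ for large $l$, and $y_j^i=b_{jl}^iy_l^i$ is a nilpotent multiple of $r$. If $v(r)>i\gamma_j$, then $b_{jl}^ic_l=y_j^iy_l^{p-i}$ divides $r$ for large $l$, and $r$ is a nilpotent multiple of $y_j^i$.

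So, of two monomials $ry_j^i$ with distinct exponents less than $p$, one is a nilpotent multiple of the other. Each element of $R'$ is therefore a unit times a monomial, and $R'$ is a chain ring.
\end{proof}

\begin{lemma}\label{absolute}
Let $C$ be a dense chain ring, let $a$ be a non-unit with $a^2\ne0$ and $a^2\mid p$, and let $M$ be a $C/a$-module. Then $H_i(L_{(C/a)/\F_p}\otimes M)=0$ for $i\ge2$, and the natural map
\[
\theta\colon H_1(L_{(C/a)/\F_p}\otimes M)\to H_1(L_{(C/a)/(C/a^2)}\otimes M)=(a)/(a^2)\otimes M\cong M
\]
is injective. It is bijective if Frobenius is surjective on $C/a^2$.
\end{lemma}

\begin{proof}
Put $R=C/a^2$, and suppose first that its Frobenius is surjective. Compatible roots of $a$ define a map from the chain ring $\F_p[x^{1/p^\infty}]/(x^2)$ to $R$. By Lemma \ref{chain}(3), $R/a$ is flat over $P=\F_p[x^{1/p^\infty}]/(x)$. The relative Frobenius $R/a^{1/p}\to R/a$ is surjective, and it is injective by Lemma \ref{chain}(1). By (GR2), $L_{(R/a)/\F_p}$ is the base change of $L_{P/\F_p}=(x)/(x^2)[1]$. This proves all claims in this case.

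In general, $C$ is a filtered union of countable subrings satisfying the same hypotheses, so we may assume that it is countable. Take $R_\infty$ as in Lemma \ref{roots} and put $M_\infty=M\otimes_RR_\infty$. For $i\ge1$, the maps
\[
H_i(L_{(R/a)/\F_p}\otimes M)\to H_i(L_{(R/a)/\F_p}\otimes M_\infty)\to H_i(L_{(R_\infty/a)/\F_p}\otimes M_\infty)
\]
are injective, by faithful flatness and by the bound on $L_{R_\infty/R}$. The first paragraph, applied to $R_\infty$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cot}]
Put $L=L_{\bar C/\bar B}$. Let $b\in B$ and $a\in C$ be nilpotent elements with $a\mid b\mid\pi$, and let $M$ be a $C/a$-module. Apply Lemma \ref{chain}(2) and (3) to $B/b\to C/b\to C/a$. We get injections
\begin{equation}\label{inj}
H_i(L\otimes M)\hookrightarrow H_i(L_{(C/a)/(B/b)}\otimes M),\qquad i\ge2.
\end{equation}

\emph{Step 1.} Let $\mfn$ be the nilradical of $C$, a prime ideal, and suppose $\mfn M=0$. The colimit of the maps $B/b\to C/a$ over all pairs $(a,b)$ is a map of valuation rings over $\F_p$. By (GR1) and \eqref{inj}, we have $H_i(L\otimes M)=0$ for $i\ge2$.

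\emph{Step 2.} Each element of $\mfn$ is divisible by each element outside $\mfn$. So for any $M$, the kernel and cokernel of $M\to M_\mfn$ are killed by $\mfn$. By Step 1 we may assume that $M=M_\mfn$. A non-nilpotent element of $B$ stays non-nilpotent in $C$, as all its powers divide $\pi$. We may thus replace $B$ and $C$ by their localizations at the nilradicals.

\emph{Step 3.} Now every $\bar C$-module is a finite extension of $C/a$-modules, for any non-unit $a$. If the maximal ideal of $C$ is principal, Step 1 suffices. So let $C$ be dense.

If the maximal ideal of $B$ has a generator $b$, choose a non-unit $a$ with $a^2\mid b$. As $B/b$ is a field, $L_{(B/b)/\F_p}$ has amplitude $\le0$. The target of \eqref{inj} then vanishes by Lemma \ref{absolute}.

If $B$ is dense, choose $a=b$ with $b^2\mid\pi$. The map
\begin{equation}\label{H1}
H_1(L_{(B/b)/\F_p}\otimes M)\to H_1(L_{(C/b)/\F_p}\otimes M)
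\end{equation}
is compatible with the injections $\theta$, so it is injective. The higher homology groups vanish on both sides, so the target of \eqref{inj} vanishes again. This proves the first claim.

\emph{Step 4.} Let $K$ be perfectoid and $B=A$. We need $H_1(L\otimes M)=0$, and the same d\'evissage applies. Since $A$ is dense, we have $\mfn=\mfm C$. If $\mfn M=0$, then $L\otimes M=L_{(C/\mfn)/k}\otimes M$ lies in degree zero by (GR1), because $k$ is perfect. In the situation of Step 3 both rings are dense, and \eqref{H1} is bijective by the last part of Lemma \ref{absolute}. As $\Omega_{(A/b)/\F_p}=0$, we get $H_1(L\otimes M)=0$.
\end{proof}

\section{The full faithfulness}\label{secmain}

We can now state the main result.

\begin{thm}\label{main}
The functor $\xi_\varpi\colon\RigH(A)\to\RigH(K)$ is fully faithful, and its essential image is $\RigH(K)_\varpi$. Moreover $\xi_\varpi F=\rho F$ for all $F$ in $\RigH(A)$.
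\end{thm}

The category $\RigH(A)$ and the functor $\HH(k)\to\RigH(A)$ of Remark \ref{MW} depend only on the ring $A$. The following is therefore immediate.

\begin{cor}\label{triangle}
Let $(K_1,\varpi_1)$ and $(K_2,\varpi_2)$ satisfy Assumption \ref{assu}. An isomorphism $K_1^\circ/\varpi_1\cong K_2^\circ/\varpi_2$ induces a monoidal equivalence
\[
\mfG=\xi_{\varpi_2}\circ\xi_{\varpi_1}^{-1}\colon\RigH(K_1)_{\varpi_1}\cong\RigH(K_2)_{\varpi_2},
\]
together with a natural equivalence $\mfG\circ\xi\cong\xi$ of functors on $\HH(k)$.\qed
\end{cor}

To prove the theorem we fix $F$ in $\RigH(A)$, and first extend it to $A'=K^\circ/\varpi\pi$. Objects over $A'$ carry a prime, and dropping the prime denotes reduction modulo $\varpi$.

A \emph{point} of $Z\in\Aff_A$ will mean a point with values in a test algebra. A \emph{domain} in $Z$ is the image, as a $\tau$-sheaf, of a map $W\to Z$ in $\Aff_A$. Domains are stable under finite intersections, images and preimages, and inclusions between them can be tested on points. A \emph{pro-domain} $\mathcal Z$ is the class of points common to some family of domains. We put
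\[
F(\mathcal Z)=\varinjlim_{U\supset\mathcal Z}F(U),
\]
where $U$ runs over the domains containing $\mathcal Z$. This is functorial for maps of schemes that respect the given pro-domains.

Lying in a domain is the solvability of finitely many equations, so \L o\'s's theorem applies to it. We deduce a \emph{compactness} property: if a directed intersection of domains $U_i$ is contained in a domain $U$, then some $U_i$ is contained in $U$. Indeed, a suitable ultraproduct of points of $U_i\setminus U$ would lie in every $U_i$ and not in $U$.

\begin{lemma}\label{proconvex}
Let $\mathcal Y\subset Y$ and $\mathcal T\subset Y\times\A^r$ be pro-domains such that $\mathcal T$ maps to $\mathcal Y$. Suppose that every point of $\mathcal Y$ lifts to $\mathcal T$ after passing to an ultrapower, and that the fibers of $\mathcal T$ over $Y$ are stable under affine combinations. Then $F(\mathcal Y)\cong F(\mathcal T)$.
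\end{lemma}

\begin{proof}
For a domain $U\subset Y\times\A^r$, let $\widehat U$ be the domain formed by the affine combinations of $r+1$ points in one fiber of $U$. Over a chain ring $C$, the span of finitely many vectors of $C^r$ is spanned by at most $r$ of them, by diagonalization and Nakayama's lemma. So the fibers of $\widehat U$ are stable under affine combinations, and the map from $\widehat U$ onto its image $V\subset Y$ is convex. Lemma \ref{convex} gives $F(V)\cong F(\widehat U)$.

Now let $U$ run over the domains containing $\mathcal T$. By compactness in $Y\times(\A^r)^{r+1}\times\A^r$, the $\widehat U$ are cofinal among them. Their images $V$ contain $\mathcal Y$ by the lifting hypothesis. They are cofinal among the domains containing $\mathcal Y$, because the preimage of such a domain contains $\mathcal T$. We conclude by passing to the colimit.
\end{proof}

\begin{dfn}
Let $Z'=\Spec R'$ be in $\Aff_{A'}$ and let $z\colon R'\to C$ be a point of $Z$. A \emph{thickening} of $z$ is a square-zero extension of $R'$-algebras
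\[
0\to E\to\widetilde C\to C\to0
\]
such that $\pi E=0$ and the element $\varpi\in E$ has zero annihilator in $\bar C$. We call $z$ \emph{liftable} if it has a thickening, and we write $\Lift(Z')$ for the class of liftable points.
\end{dfn}

Let $P$ be the polynomial $R'$-algebra on the set $C$, let $J=\ker(P\to C)$, and put
\[
N(z)=J/(J^2+\pi J).
\]
The square-zero extensions of $C$ by a $\bar C$-module $E$ are the pushouts of $P/(J^2+\pi J)$ along the linear maps $N(z)\to E$. So $z$ is liftable if and only if the map $\bar C\to N(z)$, $c\mapsto c\varpi$, is injective.

\begin{lemma}\label{lift}
Let $z\in Z(C)$ be a point.
\begin{enumerate}
\item Reductions of points of $Z'$ with values in test $A'$-algebras are liftable. Maps in $\Aff_{A'}$ preserve liftable points, and smooth maps also reflect them.
\item If $z$ is liftable, so is its image $z_D$ under any map $C\to D$ of test algebras. If $D$ is an ultrapower of $C$, the converse holds, and $N(z)\otimes_{\bar C}\bar D\to N(z_D)$ is injective.
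\item $\Lift(Z')$ is a pro-domain.
\item If $b\in R'$ and $\pi b=0$, then $b$ vanishes at all liftable points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A test $A'$-algebra is a thickening of its reduction. The rest follows from the definition and from formal smoothness.

(2) The element $\varpi$ lies in the first term of the exact sequence
\[
0\to H_1(L_{C/R'}\otimes\bar C)\to N(z)\to\Omega_{P/R'}\otimes\bar C.
\]
The map $\bar C\to\bar D$ is flat by Lemma \ref{chain}(3). Since $C$ and $D$ are flat over $A$, we have $L_{D/C}\otimes\bar D=L_{\bar D/\bar C}$. Proposition \ref{cot} thus shows that
\[
H_1(L_{C/R'}\otimes\bar C)\otimes_{\bar C}\bar D\to H_1(L_{D/R'}\otimes\bar D)
\]
is injective. So liftability is preserved. For an ultrapower, $\bar C\to\bar D$ is injective, which gives the converse. In this case the map between the free modules $\Omega\otimes\bar D$ is injective as well, which gives the last claim.

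(3) An ultraproduct of thickenings is a thickening. Let $z$ lie in all domains containing $\Lift(Z')$. The domains $U$ that do not contain $z$ are stable under finite unions, and each of them misses some liftable point. A suitable ultraproduct of these points is a liftable point $z_1\in Z(B)$ lying in none of these $U$.

Write $B$ as a filtered colimit of finitely presented $\mathcal O(Z)$-algebras. The image of the spectrum of each of them contains $z_1$, hence $z$. So each of them maps to $C$ over $\mathcal O(Z)$, and $B$ maps to an ultrapower of $C$ over $\mathcal O(Z)$. By (2), $z$ is liftable.

(4) By flatness $z(b)=(\varpi/\pi)c$ for some $c\in C$. In a thickening we get $0=\pi b=c\varpi$. Thus $\pi\mid c$ and $z(b)=0$.
\end{proof}

We define a presheaf on $\Aff_{A'}$ by
\[
F'(Z')=F(\Lift(Z')).
\]
It comes with natural maps $F(Z)\to F'(Z')$. The next lemma is the central step.

\begin{lemma}\label{core}
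Let $Z'=\Spec R'$ and $f\in R'[y_1,\dots,y_s]^r$. Put
\[
Y=\{f(y)=0\}\subset\A^s_Z,\qquad T'=\{f(y)=\varpi u\}\subset\A^{s+r}_{Z'},
\]
and let $\mathcal Y\subset Y$ be the preimage of $\Lift(Z')$. The projection $T=Y\times\A^r\to Y$ induces an equivalence $F(\mathcal Y)\cong F'(T')$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{proconvex} for $\mathcal T=\Lift(T')$. Let $y\in Y(C)$ lie in $\mathcal Y$. It is liftable as a point for $\A^s_{Z'}$, and the corresponding module $N(y)$ contains the classes of $\varpi$ and of the $f_j$. Fix an injective $\bar C$-module $E\supset\bar C$. Then $(y,u)$ lies in $\Lift(T')$ if and only if there is a linear map
\begin{equation}\label{functional}
\lambda\colon N(y)\to E\quad\text{with}\quad\lambda(\varpi)=1,\quad\lambda(f_j)=\bar u_j\ \text{ for all }j.
\end{equation}
Indeed, in the pushout along such a $\lambda$, any lifts of the $u_j$ solve the equations of $T'$. Conversely, a thickening of $(y,u)$ gives a map from $N(y)$ to its kernel, and this kernel maps to $E$ with $\varpi\mapsto1$.

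Condition \eqref{functional} shows that the fibers are stable under affine combinations. It remains to lift $y$. By Lemma \ref{chain}(4) there are an ultrapower $D$ of $C$ and a $\bar D$-linear map $\lambda\colon N(y)\otimes\bar D\to\bar D$ with $\lambda(\varpi)=1$. Choose $u_j\in D$ lifting $\lambda(f_j)$. By Lemma \ref{lift}(2), $\lambda$ extends to a map from $N(y_D)$ to an injective module containing $\bar D$. So $(y_D,u)$ is liftable.
\end{proof}

\begin{prop}\label{step}
The presheaf $F'$ has the following properties.
\begin{enumerate}
\item It lies in $\RigH(A')$.
\item For every test $A'$-algebra $C'$, the map $F(C)\to F'(C')$ is an equivalence.
\item In the notation of Lemma \ref{core} with $Z'=\Spec A'$, the map $F(Y)\to F'(T')$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $A$ is a test algebra with thickening $A'$. By Lemma \ref{lift}(2), all points of $\Spec A$ are liftable. So (3) is a case of Lemma \ref{core}.

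For (2), write $\Spec C'=\varprojlim Z'_i$. A domain $U\supset\Lift(Z'_i)$ contains the given $C$-point of $Z_i$. By finite presentation, $Z_j\to Z_i$ factors through $U$ for large $j$. Hence the pro-objects $\{Z_i\}$ and $\{U\}_{(i,U)}$ are isomorphic.

We turn to (1). If $Y'\to Z'$ is \'etale, Lemma \ref{lift}(1) and compactness give $F'(Y')=\varinjlim F(Y\times_ZU)$, where $U\supset\Lift(Z')$. So $F'$ satisfies Nisnevich excision.

Call a map $T'\to Z'$ as in Lemma \ref{core} \emph{special} if $f$ has degree at most one and the image of $Y\to Z$ contains $\Lift(Z')$. In that case $Y\times_ZU\to U$ is convex for all small enough $U\supset\Lift(Z')$. By Lemmas \ref{convex} and \ref{core}, $F'$ inverts special maps. These maps are stable under base change and include $\A^1_{Z'}\to Z'$. Thus $F'$ is $\A^1$-invariant, and it is a sheaf for the topology $\tau_1$ generated by Nisnevich covers and special maps.

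It remains to show that $\tau$-covers are $\tau_1$-covers. By Deligne's theorem, it is enough to check that every point $C'$ of $\tau_1$ is a test $A'$-algebra. Such a $C'$ is henselian local. Write again $\Spec C'=\varprojlim Z_i'$. A linear cover of $Z_i$ yields a special map to $Z_i'$, so all linear covers split over $C=C'/\varpi$. Hence $C$ is a test algebra.

By Lemma \ref{lift}(4), the map $\{b=\varpi u\}\to\Spec A'[b]/(\pi b)$ is special. So $\Ann_{C'}(\pi)=\varpi C'$, that is, $\mathrm{Tor}_1^{A'}(\bar A,C')=0$. As $\bar C$ is flat over $\bar A$, the local criterion shows that $C'$ is flat over $A'$.

Finally, an element $a\notin\pi C'$ divides $\pi$ in $C$. It then divides $\pi$ in $C'$, because $\pi^2\mid\varpi$. To compare two elements of $C'$, we factor out a common power of $\pi$ and assume that the first divides $\pi$. Either $\pi$ divides the second, or both ideals contain $\pi$ and can be compared in $\bar C$. So $C'$ is a chain ring.
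\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The elements $\varpi\pi^m$ satisfy Assumption \ref{assu} with the same $\pi$. Iterating Proposition \ref{step}, we get objects $F_m$ of $\RigH(K^\circ/\varpi\pi^m)$ with $F_0=F$ and $F_{m+1}=F_m'$. For a formal scheme $\mfX$ put
\[
\mfX_m=\mfX/\varpi\pi^m,\qquad G(\mfX)=\varinjlim_mF_m(\mfX_m).
\]
The presheaf $G$ satisfies Nisnevich excision, and it is invariant under the formal affine line.

\emph{Step 1: $G$ inverts closed immersions defined by $\pi$-power torsion ideals.} The question is local, and the ideal is finitely generated. By induction we reduce to $\mfY=\{b=0\}\subset\mfX$ with $\pi b=0$. Lemma \ref{lift}(4) gives inclusions
\[
\Lift(\mfY_{m+1})\subset\Lift(\mfX_{m+1})\subset\mfY_m\subset\mfX_m.
\]
They provide maps $F_m(\mfY_m)\to F_{m+1}(\mfX_{m+1})$ through which the transition maps of both systems factor. So the two colimits agree.

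\emph{Step 2: $G$ inverts admissible blow-ups.} We may assume that $\mfX$ is affine, and that the center is an ideal $(a_0,\dots,a_r)$ containing some $\pi^N$. The blow-up is cut out by a torsion ideal in $\mfY=\{a_is_j=a_js_i\}\subset\PP^r_\mfX$. By Step 1 it suffices to show that $F_m(\mfX_m)\cong F_m(\mfY_m)$ for $m\geq N$.

Let $Z_i=\{s_i\neq0\}$ be the standard charts of $\mfY_m$. They are linear over $\mfX_m$, and they jointly cover it on test algebras. At a point coming from $Z_i$, the element $a_i$ divides all $a_j$, so it is non-zero. The equations then force $s_i$ to be a unit on the whole fiber. So the base change of $\mfY_m\to\mfX_m$ to $Z_i$ is, as a map of sheaves, the linear cover $Z_i\times_{\mfX_m}Z_i\to Z_i$. Lemma \ref{convex} applies.

\emph{Step 3: $G=\rho F$.} By Raynaud's theorem \cite{bl} and the previous steps, $G$ descends to quasi-compact, quasi-separated rigid varieties. On the smooth ones it is a $\B^1$-invariant Nisnevich sheaf. If $R$ is a smooth affinoid algebra, then $R^\circ$ is the filtered union of the rings of affine models of $\Spa R$. Therefore
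\[
G(\Spa R)=\varinjlim_mF_m(R^\circ/\varpi\pi^m).
\]
The term $m=0$ gives a map $\rho F\to G$. At a Nisnevich point, the rings $\varinjlim R_i^\circ/\varpi\pi^m$ are test algebras, as in the proof of Proposition \ref{xi}. By Proposition \ref{step}(2), the map is an equivalence on stalks. Hence $\rho F\cong G$ is $\B^1$-invariant, and $\xi_\varpi F=\rho F$.

\emph{Step 4: the unit is invertible.} Let $Z=\Spec A[x]/(f)$. Its tube is the generic fiber of $\mfT=\Spf K^\circ\langle x,u\rangle/(f-\varpi u)$. By Proposition \ref{xi} and Step 3, the unit of the adjunction defined by $\xi_\varpi$ is given on $Z$ by the composite
\[
F(Z)\to F_0(\mfT_0)\to\varinjlim_mF_m(\mfT_m).
\]
The first map is invertible since $\mfT_0=Z\times\A^r$. By Proposition \ref{step}(3), we have $F_m(\mfT_m)\cong F_{m+1}(T')$, where
\[
T'=\{f(x)-\varpi u=\varpi\pi^mw\}
\]
over $K^\circ/\varpi\pi^{m+1}$. In the coordinates $(x,u+\pi^mw,w)$ this scheme is $\mfT_{m+1}\times\A^r$. Restriction to $w=0$ is thus an equivalence $F_{m+1}(T')\cong F_{m+1}(\mfT_{m+1})$, and the composite of the two is the transition map of our system.

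So $\xi_\varpi$ is fully faithful. As it preserves colimits, its image is the subcategory generated by the tubes.
\end{proof}

We obtain a formula for $\mfG$ on varieties with bad reduction. The case $\delta=1$ is that of good reduction.

\begin{cor}\label{krasner}
In the situation of Corollary \ref{triangle}, let $\mfX$ be a $\delta$-smooth formal scheme over $K_1^\circ$ with $|\varpi_1|<|\delta|^2$. Let $\mfY$ be a flat formal scheme over $K_2^\circ$ with $\mfY/\varpi_2\cong\mfX/\varpi_1$. Then $\mfY_\eta$ is smooth and $\mfG(\mfX_\eta)\cong\mfY_\eta$.
\end{cor}

\begin{proof}
Let $\delta_2\in K_2^\circ$ lift the class of $\delta$. As $\delta^2\ne0$ in $A$, we have $|\varpi_2|<|\delta_2|^2$. By flatness and Nakayama's lemma, $\mfY$ is locally cut out by lifts $g$ of the equations of a chart of $\mfX$. Lifting the matrix $Q$, we get $dg\cdot Q\equiv\delta_2(1+(\varpi_2/\delta_2)M)$ modulo $(g)$ for some matrix $M$. The last factor is invertible, so $\mfY$ is $\delta_2$-smooth. Now apply Proposition \ref{newton} over both fields.
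\end{proof}

We end with the stable versions. For a commutative ring spectrum $\Lambda$, let $\RigSH(A,\Lambda)$ be obtained from the pointed objects of $\RigH(A)$ by inverting $\PP^1$ and taking $\Lambda$-modules. Over $K$ this construction gives the Nisnevich category $\RigSH(K,\Lambda)$ of \cite{agv}. In the stable setting, the objects of level $\varpi$ form the localizing subcategory generated by the Tate twists of tubes.

\begin{cor}\label{stable}
The functor $\RigSH(A,\Lambda)\to\RigSH(K,\Lambda)$ is fully faithful. Corollaries \ref{exhaust}, \ref{triangle} and \ref{krasner} hold for $\RigSH(-,\Lambda)$, and also for the categories $\RigDA_{\et}(-,\Q)$ of rational \'etale motives.
\end{cor}

\begin{proof}
The functor $\xi_\varpi$ preserves compact generators. After stabilization, mapping spaces between compact pointed objects are given by $\varinjlim\Map(X\wedge(\PP^1)^{\wedge n},Y\wedge(\PP^1)^{\wedge n})$, see \cite[Corollary 2.22]{robalo}. So the stabilized functor is fully faithful on compact generators, hence everywhere. Its right adjoint preserves colimits, so it stays fully faithful on $\Lambda$-modules. The three corollaries follow for $\RigSH$.

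For the last claim, it suffices to identify $\RigDA_{\et}(K,\Q)$ with the plus part of $\RigSH(K,\Q)$. This is the direct factor where the transposition of $\PP^1\wedge\PP^1$ is the identity, and monoidal functors respect it. For noetherian schemes of finite dimension, the identification is \cite[Theorems 16.2.13 and 16.2.18]{cd}. By analytification, \'etale rigid motives lie in the plus part. A finite Galois cover of an affinoid $\Spa R$ is the analytification of one of $\Spec R$, so for the same reason the plus part satisfies finite Galois descent.

It remains to see that a Nisnevich sheaf $E$ of $\Q$-complexes with Galois descent is an \'etale hypersheaf. The cone of the map from $E$ to its \'etale hypersheafification has Galois descent, and its cohomology classes vanish \'etale locally. Nisnevich locally, an \'etale cover is refined by a finite Galois cover \cite[Section 1.4]{agv}, and restriction along such a cover is injective on rational cohomology. So the cone has zero Nisnevich stalks, and it vanishes.
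\end{proof}

\begin{rmk}\label{dR}
Finitely many compact motives over $\F_q(\!(t)\!)$ have a common level $t^e$ with $e\ge2$. They can thus be moved fully faithfully to the field $K=W(\F_q)[1/p](p^{1/e})$. Composing with the overconvergent de Rham realization \cite{vezz-mw} gives a cohomology theory on motives of level $t^e$, with coefficients in $K$. By the commutative triangle, it restricts to rigid cohomology on motives over $\F_q$. The construction of \cite[Section 4]{vezz} needs a perfectoid field of coefficients.
\end{rmk}

\begin{rmk}\label{sharp}
The hypothesis $\varpi\in\mfm^2$ is necessary. Let $K=k(\!(t)\!)$ with $k$ perfect, and let $a\in k^\times$ be of infinite order. The automorphism $t\mapsto at$ is trivial modulo $t$. It acts non-trivially on $\Hom(\Q,\Q(1)[1])$, which is $k[t^{\pm1}]^\times\otimes\Q$ by \cite[Theorem 2.5.57]{ayoub}. So even Tate motives over $K$ cannot be recovered functorially from the ring $K^\circ/t$.
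\end{rmk}

\section{Tilting over perfectoid fields}\label{secperf}

In this section $K$ is perfectoid. The filtration by levels then collapses.

\begin{thm}\label{perf}
For every pseudo-uniformizer $\varpi$, the functor $\xi_\varpi\colon\RigH(K^\circ/\varpi)\to\RigH(K)$ is an equivalence.
\end{thm}

\begin{proof}
Here $\mfm=\mfm^2$, so Theorem \ref{main} applies. By Corollary \ref{exhaust} and induction, it suffices to show that a tube $T=\{|f|\le|\varpi\pi|\}$ has level $\varpi$. Let $Z'=\Spec A'[x]/(f)$.

We claim that for \emph{every} test $A'$-algebra $C'$, each liftable point $z\in Z(C)$ lifts to $Z'(C')$. Choose an injective $\bar C$-module $E\supset\bar C$, and a thickening of $z$ with kernel $E$ in which $\varpi$ is the element $1\in E$. The pushout $C'_E$ of $C'$ along $\varpi C'\cong\bar C\subset E$ is another extension of $A'$-algebras with this normalization. The difference of their classes comes from
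\[
\Ext^1_C(L_{C/A},E)=\Hom(H_1(L_{\bar C/\bar A}),E),
\]
which is zero by Proposition \ref{cot}. So $z$ lifts to $C'_E$. Lift its coordinates to $\tilde z\in C'^n$ and write $f(\tilde z)=\varpi v$. We have shown that the linear system $df(z)w=-\bar v$ is solvable in $E$. By Lemma \ref{chain}(4) it is solvable in an ultrapower of $\bar C$, hence in $\bar C$. Then $\tilde z+\varpi w$ is the desired lift.

It follows that there is a domain $U\supset\Lift(Z')$ such that $Z'(C')\to U(C)$ is surjective for all $C'$. Otherwise a suitable ultraproduct of counterexamples would contradict the claim. So $T\to\rho U$ is an epimorphism. Two sections $x_0,x_1$ with the same image are congruent modulo $\varpi$, and then
\[
f((1-t)x_0+tx_1)\equiv(1-t)f(x_0)+tf(x_1)\pmod{\varpi^2}.
\]
The segment between them therefore stays in $T$. Thus $T\to\rho U$ is convex, and $T\cong\xi_\varpi(U)$.
\end{proof}

For $\varpi\mid p$ we have $K^\circ/\varpi\cong K^{\flat\circ}/\varpi^\flat$ by \cite[Lemma 3.4]{scholze}. So Corollary \ref{triangle} gives an equivalence $\mfG\colon\RigH(K)\cong\RigH(K^\flat)$ under $\HH(k)$. The next statement shows that this contains \cite[Theorem 3.2]{vezz}.

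\begin{prop}\label{compare}
Let $\Lambda$ be a $\Q$-algebra. The natural functors $\RigH\to\RigDM^{\eff}(-,\Lambda)$ carry $\mfG$ to the equivalence of \cite{vezz-fw}.
\end{prop}

\begin{proof}
That equivalence identifies both sides with the motives of smooth perfectoid spaces, by the functors $\mathbb Rj_*\mathbb L\iota^*$ of \cite[Theorem 3.1]{vezz}. Here $j_*$ is the restriction from semi-perfectoid to perfectoid spaces. It commutes with colimits, \'etale sheafification and products with the perfectoid disc, so it preserves motivic equivalences. Hence $\mathbb Rj_*\mathbb L\iota^*$ is induced by the colimit-preserving functor $\nu$ that sends a variety $X$ to the sheaf $\Hom(-,X)$ on smooth perfectoid spaces.

For $Z\in\Aff_A$ with tube $T$, consider the maps
\[
\nu T\to\nu\rho Z\to Z(\mathcal O^+/\varpi).
\]
The first is a motivic equivalence. The composite is convex, with the perfectoid disc as interval. So the second map is a motivic equivalence, and it is natural in $Z$. Tilting identifies the sheaves $\mathcal O^+/\varpi$ and $\mathcal O^+/\varpi^\flat$ \cite[Section 6]{scholze}. Thus Vezzani's equivalence matches the motives of $\xi_\varpi(Z)$ and $\xi_{\varpi^\flat}(Z)$ functorially in $Z$. This extends to $\RigH(A)$ by colimits, and Theorem \ref{perf} concludes.
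\end{proof}

\section{On a theorem of Deligne}\label{secdel}

We finally let $K$ be discretely valued, with $\varpi$ of valuation $e\ge2$. The residue field need not be perfect.

Let $L/K$ be a finite separable extension of degree $d$. Following \cite{as}, its ramification is \emph{bounded by $e$} if the tube of $\Spec L^\circ/\varpi$ has $d$ geometric connected components. These extensions are the ones fixed by the ramification subgroup $G_K^e$ of the absolute Galois group. Note that the number of geometric components of a variety $X$ depends only on its class in $\RigH(K)$. Indeed, it can be read off from the maps $X\times\Spa E\to *\sqcup *$ for $E/K$ finite separable.

The ring $L^\circ$ is regular, so $L^\circ/\varpi$ is a complete intersection over $A$ and the next lemma applies to it (compare \cite[Section 7]{as}).

\begin{lemma}\label{split}
Let $B=A[x_1,\dots,x_n]/(f_1,\dots,f_n)$ be free of rank $d\ge1$ over $A$. Its tube $T$ has between $1$ and $d$ geometric components. If it has $d$ of them, then $T\cong\B^n\times\Spa\widetilde B$ for an \'etale $K$-algebra $\widetilde B$ of degree $d$, namely $\widetilde B=K\langle x\rangle/(f)$.
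\end{lemma}

\begin{proof}
By Nakayama's lemma, $K^\circ\langle x,u\rangle/(f-\varpi u)$ is generated by $d$ elements as a $K^\circ\langle u\rangle$-module. So $f/\varpi\colon T\to\B^n$ is finite of degree at most $d$. Its fiber at the origin is non-empty, because $K^\circ\langle x\rangle/(f)$ is a flat lift of $B$. As $T$ is smooth of pure dimension $n$, each geometric component maps onto $\B^n$. If there are $d$ components, each has degree one and so maps isomorphically. The cover is then \'etale and geometrically trivial, hence constant.
\end{proof}

\begin{prop}\label{ram}
The object $\Spa L$ has level $\varpi$ if and only if the ramification of $L/K$ is bounded by $e$.
\end{prop}

\begin{proof}
Let $T$ be the tube of $Z=\Spec L^\circ/\varpi$, defined by equations of $L^\circ$. If the ramification is bounded by $e$, then $T\cong\B^n_L$ by Lemma \ref{split}, so $\Spa L$ has level $\varpi$.

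Conversely, suppose that the $\B^1$-invariant sheaf $\Spa L$ has level $\varpi$. By Theorem \ref{main} it is of the form $\rho F$. Evaluation at $\Spa L$ is a Nisnevich point with test algebra $L^\circ/\varpi$, so the composite
\[
F(Z)\to\rho F(T)\to\rho F(\Spa L)
\]
is an equivalence. Hence the identity of $\Spa L$ extends to a map $T\to\Spa L$. So $T$ has at least $d$ geometric components, and exactly $d$ by Lemma \ref{split}.
\end{proof}

As $K$ has extensions of arbitrarily large ramification, $\RigH(K)_\varpi$ is never the whole of $\RigH(K)$ in this case. We close by describing $\mfG$ in dimension zero. The resulting isomorphism of groups is due to Deligne \cite{deligne} when $k$ is perfect, and to Hattori \cite{hattori} when $pA=0$.

\begin{cor}
Let $K_1$ and $K_2$ be discretely valued fields as in Corollary \ref{triangle}, with $\varpi_i$ of valuation $e$. Then $\mfG$ restricts to an equivalence between their finite Galois extensions with ramification bounded by $e$. In particular $G_{K_1}/G_{K_1}^e\cong G_{K_2}/G_{K_2}^e$.
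\end{cor}

\begin{proof}
Let $L_1/K_1$ be such an extension, of degree $d$. Then $\mfG(\Spa L_1)$ is the tube $T$ of $L_1^\circ/\varpi_1$ over $K_2$. As $\mfG$ preserves finite products and coproducts, $T\times T$ is equivalent to $d$ copies of $T$. So the number $N\ge1$ of geometric components of $T$ satisfies $N^2=dN$. By Lemma \ref{split}, $T$ is equivalent to $\Spa L_2$ for an \'etale algebra $L_2$ of degree $d$. By full faithfulness, $\Spa L_2$ has two maps to $*\sqcup *$ and $d$ endomorphisms. So $L_2$ is a Galois field extension, and its ramification is bounded by $e$ by Proposition \ref{ram}. The same argument applies to $\mfG^{-1}$.
\end{proof}

\end{document}
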